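\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Bayesian linear regression with mismatch:\\ a short proof by a single interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbier, Chen, Panchenko and S\'aenz computed the limiting mean-square error and log-normalizing constant of a mismatched log-concave posterior in linear regression with gaussian covariates, assuming that a system of four fixed point equations has a unique solution. We give a short proof of their results. Starting from any solution of the equations, we interpolate between a product measure and the Shcherbina--Tirozzi spin glass attached to the problem. By the Brascamp--Lieb inequality, the mean-square distance from the overlaps to the chosen solution obeys a linear differential inequality, and Gronwall's lemma keeps it of order $1/N$. No cavity argument is needed, and concentration of the overlaps over the disorder is a conclusion instead of an input. The proof also shows that the uniqueness assumption is always satisfied.
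\end{abstract}

\section{Introduction and set-up}

When the number of samples is proportional to the dimension, linear regression with random covariates is well understood for two kinds of estimators: the mean of the correct posterior \cite{BKMMZ}, and the minimizer of a convex cost \cite{EK,TAH}. The mean of an incorrect posterior is of neither kind. It does not enjoy the symmetries of the first, and it is not given by a convex program like the second. For a gaussian prior and a log-concave likelihood, its error was found by Barbier, Chen, Panchenko and S\'aenz \cite{BCPS} with a leave-one-out analysis. This paper derives their theorems from one differential inequality.

\subsection{The model}
Fix $\alpha,\kappa>0$ and $\Delta_*\ge0$, and put $M=\lfloor\alpha N\rfloor$. Let $G$ be an $M\times N$ matrix of independent standard gaussians, $\bar G:=G/\sqrt N$, and $z\sim\mathcal N(0,\Delta_*\mathrm{Id}_M)$. The vector of true coefficients $x^*\in\R^N$ may be random. We assume that $G,z,x^*$ are independent and that, for some constant $\gamma\ge 0$,
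\begin{equation}\label{eq:signal}
\lim_{N\to\infty}\E\,\eps_N^2=0,\qquad\text{where}\quad \eps_N:=\Bigl|\frac{\|x^*\|}{\sqrt N}-\sqrt\gamma\Bigr|.
\end{equation}
The statistician observes $\bar G$ and $y=\bar Gx^*+z$, chooses a concave function $u$, and works with the posterior
\[
P(dx\mid y,\bar G)=\frac1{\tilde Z_N}\exp\Bigl(\sum_{k\le M}u\bigl((\bar Gx)_k-y_k\bigr)-\kappa\|x\|^2\Bigr)\,dx .
\]
We write $\hat x$ for its mean and $\tilde F_N:=N^{-1}\ln\tilde Z_N$ for its free energy.

\subsection{Main results and contributions}
The main theorem of \cite{BCPS} says that
\[
\tilde F_N\to-\kappa\gamma+F(q,\rho)\qquad\text{and}\qquad \frac1N\E\|\hat x-x^*\|^2\to q,
\]
provided that the system \eqref{eq:fp1}--\eqref{eq:fp2} below has a unique solution $(q,\rho,r,\bar r)$. Here $F$ is an explicit function. The theorem comes with two companions, on the free energy and on the four overlaps of an associated spin glass. We prove all three under weaker hypotheses and with rates of convergence. We also prove that the system always has exactly one solution.

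The proof in \cite{BCPS} has three stages. First, the overlaps are shown to concentrate over the disorder, by means of a perturbed free energy for coupled replicas. Second, their subsequential limits are shown to solve the equations, by a cavity argument and an integration by parts. Third, the free energy is obtained by following a curve of solutions, built by compactness, along an interpolation.

We replace the three stages by one estimate. Take any solution of the equations and interpolate between the spin glass and the product measure that this solution predicts. Let $D$ be the squared distance from the overlaps to the solution. Under the product measure, the average $\E\la D\ra$ is $O(1/N)$ by independence. Along the path, the main term in the derivative of $\E\la D\ra$ has the form
\[
N\,\E\,\mathrm{Cov}(D,KL),
\]
where the covariance is under the Gibbs measure and $K,L$ are deviations of overlaps from their predicted values. Both $D$ and $KL$ are \emph{quadratic} in these deviations, so both have gradients of size $\sqrt{D/N}$. The Brascamp--Lieb inequality therefore bounds the term by $C\,\E\la D\ra$, and the factor $N$ disappears. The constant $C$ may be large, but this does not matter for Gronwall's lemma, which gives $\E\la D\ra=O(1/N)$ on the whole path.

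The free energy is then read off from the same path. Uniqueness follows because every solution has been shown to be the limit of the same sequence. The only probabilistic results that we quote are the Brascamp--Lieb inequality and the usual tail bound for the norm of a gaussian matrix.

\subsection{Related works}
Log-concavity was first used to control the overlaps of this spin glass by Shcherbina and Tirozzi \cite{ST}, and the method was developed by Talagrand \cite[Chapter 3]{Tal}. These works use the cavity method, as do \cite{BCPS} and the study of generalized linear models by S\'aenz and Sur \cite{SS}. General concentration results for log-concave Gibbs measures are in \cite{BPS}. Uniqueness for the fixed point equations is established in \cite{ST,Tal} in the range relevant to Gardner's problem. The general question is part of \cite[Research Problem 3.2.13]{Tal}; see the discussion in \cite{CCM}.

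The closest recent works are those of Camilli, Contucci, Gerace and Mingione \cite{CCGM}, who bound the free energy of log-concave perceptrons from both sides by adaptive interpolation, and of Camilli, Contucci and Mingione \cite{CCM}. The latter prove a max--min formula for the Shcherbina--Tirozzi model without assuming uniqueness, which they leave open. Their upper bound uses Ruelle cascades and the Ghirlanda--Guerra identities, and their identification of the overlaps uses Talagrand's cavity estimates. They take $u$ Lipschitz, which excludes the quadratic loss. On the other hand they need only two derivatives of $u$, so their theorem is not contained in ours.

Our interpolating Hamiltonian is not new. It is a path in the style of Guerra \cite{Gue}, with the annealed gaussian variables of \cite{Tal,BKMMZ}, and it is the constant-speed case of the paths in \cite{CCGM,CCM}. The sum rule that we use for the free energy appears there too. The idea of carrying overlap concentration along such a path by a differential inequality is due to Guerra and Toninelli \cite{GT} and to Lata\l a (see \cite[Section 1.4]{Tal} and \cite{KN}). They treat the Sherrington--Kirkpatrick model at high temperature, with exponential moments of the overlap. What is new here, as far as we know, is to close the inequality for the second moment with a Poincar\'e inequality, so that no condition on the parameters is required.

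\subsection{Organization}
Section~\ref{sec:ST} introduces the spin glass and Section~\ref{sec:main} states the results. Section~\ref{sec:conc} proves the main estimate. Sections~\ref{sec:fp}, \ref{sec:free} and \ref{sec:reg} draw its consequences for the fixed point equations, the free energy and the regression problem.

\section{Connection to the Shcherbina--Tirozzi model}\label{sec:ST}

Given an external field $v\in\R^N$, the Shcherbina--Tirozzi (ST) Hamiltonian and its free energy are
\begin{equation}\label{eq:HN}
H_N(\sigma):=\sum_{k\le M}u(s_k)+v\cdot\sigma-\kappa\|\sigma\|^2,\qquad F_N:=\frac1N\ln\int_{\R^N}e^{H_N(\sigma)}\,d\sigma,
\end{equation}
where $s:=\bar G\sigma+z$. The model of \cite{BCPS} is the case $v=-h(1,\dots,1)$. \emph{Replicas} $\sigma^1,\sigma^2,\dots$ are independent samples from the Gibbs measure, whose density is proportional to $e^{H_N}$, and $\la\,\cdot\,\ra$ denotes the average over them. Let $s^\ell$ be the vector $s$ of the $\ell$th replica and $A^\ell:=(u'(s^\ell_k))_{k\le M}$. The \emph{overlaps} are
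\begin{equation}\label{eq:overlaps}
R_{\ell,m}:=\frac{\sigma^\ell\cdot\sigma^m}N,\qquad
Q_{\ell,m}:=\frac1N\Bigl(A^\ell\cdot A^m+\mathbf 1_{\ell=m}\sum_{k\le M}u''(s_k^\ell)\Bigr).
\end{equation}

Substitute $x=x^*+\sigma$ in the posterior, and rename $-z$ as $z$, which does not change its law. The exponent becomes $H_N(\sigma)-\kappa\|x^*\|^2$ with $v=-2\kappa x^*$. For this field, then,
\begin{equation}\label{eq:link}
\tilde F_N=F_N-\frac{\kappa\|x^*\|^2}N\qquad\text{and}\qquad \hat x-x^*=\la\sigma\ra .
\end{equation}

\section{Main results}\label{sec:main}

We impose the following condition everywhere below.

\begin{assumption}\label{ass}
The function $u:\R\to\R$ is concave and four times differentiable, and $|u''|$, $|u'''|$, $|u^{(4)}|$ are bounded by a constant $d$.
\end{assumption}

\begin{remark}
In \cite{BCPS} it is also assumed that $u\le0$, that $|u'|\le d(1+\sqrt{|u|})$, and that $\|x^*\|/\sqrt N$ has bounded fourth moments. We need none of these conditions.
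\end{remark}

Fix $h\in\R$. For $0\le q<\rho$, put $\theta:=\tilde z\sqrt{\Delta_*+q}+\xi\sqrt{\rho-q}$, where $\tilde z$ and $\xi$ are independent standard gaussians, and write $\E_\xi$ for the expectation in $\xi$ alone. Define
\[
F(q,\rho):=\alpha\E\ln\E_\xi e^{u(\theta)}+\frac12\Bigl(\ln(\rho-q)+h^2(\rho-q)+\frac\rho{\rho-q}-2\kappa\rho+\ln2\pi\Bigr).
\]
The four equations of \cite{BCPS}, with the first two rearranged, are
\begin{gather}
\rho-q=\frac1{2\kappa+r-\bar r},\qquad q=(r+h^2)(\rho-q)^2,\label{eq:fp1}\\
r=\alpha\E\Bigl(\frac{\E_\xi u'(\theta)e^{u(\theta)}}{\E_\xi e^{u(\theta)}}\Bigr)^2,\qquad
\bar r=\alpha\E\,\frac{\E_\xi\bigl(u''(\theta)+u'(\theta)^2\bigr)e^{u(\theta)}}{\E_\xi e^{u(\theta)}}.\label{eq:fp2}
\end{gather}
A \emph{solution} is any $(q,\rho,r,\bar r)\in\R^4$ with $0\le q<\rho$ that satisfies them. Our first statement is a hypothesis in \cite{BCPS}.

\begin{proposition}[Existence and uniqueness]\label{prop:unique}
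The system \eqref{eq:fp1}--\eqref{eq:fp2} has exactly one solution.
\end{proposition}

In the next three theorems, $(q,\rho,r,\bar r)$ is this solution and $C$ depends only on $(u,\alpha,\kappa,h,\Delta_*)$. They contain the three theorems of \cite[Section 3]{BCPS}.

\begin{theorem}[Free energy of the ST model]\label{thm:free}
For every $v\in\R^N$ with $\|v\|^2=Nh^2$,
\[
\E\bigl|F_N-F(q,\rho)\bigr|^2\le\frac CN .
\]
\end{theorem}

\begin{theorem}[Overlaps of the ST model]\label{thm:overlaps}
For every $v\in\R^N$ with $\|v\|^2=Nh^2$,
\[
\E\bigl\la(R_{1,1}-\rho)^2+(R_{1,2}-q)^2+(Q_{1,1}-\bar r)^2+(Q_{1,2}-r)^2\bigr\ra\le\frac CN .
\]
\end{theorem}

\begin{theorem}[Mismatched regression]\label{thm:reg}
Assume \eqref{eq:signal} and take $h=2\kappa\sqrt\gamma$. Then
\[
\lim_{N\to\infty}\E\bigl|\tilde F_N-(-\kappa\gamma+F(q,\rho))\bigr|=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac1N\E\|\hat x-x^*\|^2=q .
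\]
In both limits the error is $O\bigl(N^{-1/2}+(\E\,\eps_N^2)^{1/2}\bigr)$.
\end{theorem}

\begin{example}
Assumption~\ref{ass} holds for the quadratic loss $u(s)=-s^2/(2\Delta)$, for which the equations are solved explicitly in \cite{BCPS}. It also holds for the robust losses $u(s)=-\ln\cosh s$ and $u(s)=-\sqrt{1+s^2}$, and by Proposition~\ref{prop:unique} nothing further has to be checked for them.
\end{example}

\section{Concentration}\label{sec:conc}

In this section $(q,\rho,r,\bar r)$ is an \emph{arbitrary} solution, $c:=\rho-q>0$, and $\|v\|^2=Nh^2$. Note that $r\ge0$ by \eqref{eq:fp2}. The letter $C$ denotes constants that depend only on $(u,\alpha,\kappa,h,\Delta_*)$ and on the solution.

The interpolating system has configurations $\tau=(\sigma,\xi)\in\R^N\times\R^M$. It depends on a time $t\in[0,1]$ and on a parameter $\omega=(J,w,b)\in\R^{M\times N}\times\R^M\times\R^N$ through
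\begin{equation}\label{eq:Ht}
\begin{gathered}
s:=J\sigma+w+\sqrt{(1-t)c}\;\xi,\qquad a_t:=2\kappa+(1-t)(r-\bar r),\\
H_{t,\omega}(\tau):=\sum_{k\le M}u(s_k)+b\cdot\sigma-\frac{a_t}2\|\sigma\|^2-\frac12\|\xi\|^2 .
\end{gathered}
\end{equation}
Let $Z=Z(t,\omega):=(2\pi)^{-M/2}\int e^{H_{t,\omega}(\tau)}\,d\tau$, and let $\la\,\cdot\,\ra_t$ be the average over replicas $\tau^1,\tau^2,\dots$ of this system. Inside an expectation $\E$, the parameter $\omega$ always takes the random value
\[
\omega_t:=\bigl(\sqrt t\,\bar G,\ \ z+\sqrt{(1-t)q}\;z',\ \ v+\sqrt{(1-t)r}\;g\bigr),
\]
where $z'\in\R^M$ and $g\in\R^N$ are new independent standard gaussian vectors. At $t=1$ the variable $\xi$ decouples and we recover the ST model \eqref{eq:HN}.

We define $A^\ell$ and the overlaps as in Section~\ref{sec:ST}, with $s$ now given by \eqref{eq:Ht}. The predicted values $(q_{\ell,m},r_{\ell,m})$ of the overlaps are $(\rho,\bar r)$ for $\ell=m$ and $(q,r)$ for $\ell\ne m$. Put
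\[
K_{\ell,m}:=R_{\ell,m}-q_{\ell,m},\qquad L_{\ell,m}:=Q_{\ell,m}-r_{\ell,m},\qquad
D_n:=\sum_{\ell,m\le n}\bigl(K_{\ell,m}^2+L_{\ell,m}^2\bigr).
\]

\begin{proposition}\label{prop:main}
For all $t\in[0,1]$, we have $\E\la D_2\ra_t\le C/N$.
\end{proposition}

The proof needs a crude moment bound and a formula for derivatives in $t$.

\subsection{Log-concavity and control of the moments}
Let $H\in C^2(\R^n)$ have Hessian at most $-\lambda\,\mathrm{Id}$ with $\lambda>0$, and let $\mu$ be the probability measure with density proportional to $e^H$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} gives, for $f\in C^1(\R^n)\cap L^2(\mu)$,
\begin{equation}\label{eq:BL}
\mathrm{Var}_\mu(f)\le\frac1\lambda\int\|\nabla f\|^2\,d\mu .
\end{equation}
Moreover, for every integer $p\ge1$,
\begin{equation}\label{eq:mom}
\Bigl(\int\|x\|^{2p}\,d\mu\Bigr)^{1/p}\le\frac{2(n+2p)}\lambda+\frac{\|\nabla H(0)\|^2}{\lambda^2}.
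\end{equation}
Indeed, $-x\cdot\nabla H(x)\ge\lambda\|x\|^2-x\cdot\nabla H(0)$, so integration by parts gives, for $j\ge0$,
\[
(n+2j)\int\|x\|^{2j}d\mu=-\int\|x\|^{2j}\,x\cdot\nabla H\,d\mu
\ge\int\|x\|^{2j}\Bigl(\frac\lambda2\|x\|^2-\frac{\|\nabla H(0)\|^2}{2\lambda}\Bigr)d\mu .
\]
Using this for $j=0,\dots,p-1$ proves \eqref{eq:mom}.

By \eqref{eq:fp1} we have $a_t=2\kappa t+(1-t)/c$. Since $u$ is concave and $s$ is affine in $\tau$, both inequalities apply to $\la\,\cdot\,\ra_t$ with $\lambda=\min(1,2\kappa,1/c)$. This holds for all $(t,\omega)$ and any number of replicas.

All unbounded factors in the proof will be absorbed by one quantity $W\ge1$, defined by
\[
Y:=1+\|J\|_{op}+\frac{\|w\|+\|b\|}{\sqrt N},\qquad W:=Y\Bigl(1+\sum_{\ell\le3}\frac{\|\tau^\ell\|}{\sqrt N}\Bigr).
\]
As $u'$ is Lipschitz,
\begin{equation}\label{eq:size}
\|J\|_{op}\le W\qquad\text{and}\qquad\|\sigma^\ell\|+\|A^\ell\|\le C\sqrt N\,W\quad\text{for }\ell\le3 .
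\end{equation}

\begin{lemma}\label{lem:W}
For all $t\in[0,1]$, all $\omega$ and all integers $p\ge1$,
\[
\la W^p\ra_t^{1/p}\le C(1+p/N)^{1/2}\,Y^3\qquad\text{and}\qquad\bigl(\E\la W^p\ra_t\bigr)^{1/p}\le C(1+p/N)^2 .
\]
\end{lemma}

\begin{proof}
With $u'$ applied coordinatewise, $\nabla H_{t,\omega}(0)=\bigl(J^\intercal u'(w)+b,\ \sqrt{(1-t)c}\,u'(w)\bigr)$. This vector has norm at most $C\sqrt N\,Y^2$, so the first bound follows from \eqref{eq:mom}. For $x\ge0$, the operator norm of an $m\times n$ standard gaussian matrix exceeds $\sqrt m+\sqrt n+x$ with probability at most $2e^{-x^2/2}$ \cite[Corollary 5.35]{Ver}. Applying this to $G$ and to the gaussian vectors in $\omega_t$ gives $(\E Y^{3p})^{1/(3p)}\le C(1+p/N)^{1/2}$, and hence the second bound.
\end{proof}

\subsection{Derivatives along the path}
Let $f$ be a polynomial in the overlaps, and let $\Phi(t,\omega)$ be either $\ln Z$ or $\la f\ra_t$. Since $u$ lies below an affine function, the integrands defining $\Phi$ have gaussian decay and can be differentiated under the integral sign. Thus $\Phi$ is continuous, and it is smooth for $t<1$, when the integral in $\xi$ is a gaussian convolution in $s$. By the first bound of Lemma~\ref{lem:W}, $\Phi$ grows at most polynomially in $\omega$, uniformly in $t$. So do $\partial_t\Phi$ and the first two derivatives in $\omega$, locally uniformly in $t<1$, because they are Gibbs averages of polynomially bounded functions. Therefore $\E\Phi(t,\omega_t)$ is continuous on $[0,1]$, and gaussian integration by parts gives on $(0,1)$
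\begin{equation}\label{eq:heat}
\frac d{dt}\E\Phi=\E\,\cL\Phi,\qquad
\cL:=\partial_t+\frac1{2N}\sum_{k,i}\partial_{J_{ki}}^2-\frac q2\sum_k\partial_{w_k}^2-\frac r2\sum_i\partial_{b_i}^2 .
\end{equation}

To compute $\cL\Phi$, regard the overlaps \eqref{eq:overlaps} as functions of independent variables $(\sigma^\ell,s^\ell)_\ell$, and write $\nabla_\ell$ for the gradient in $s^\ell$. If $f$ involves only the first $n$ replicas, set
\begin{equation}\label{eq:T}
\cT_nf:=\sum_{\ell,m\le n}\Bigl[\frac N2\bigl(K_{\ell,m}L_{\ell,m}-q_{\ell,m}r_{\ell,m}\bigr)f
+K_{\ell,m}\,A^m\cdot\nabla_\ell f+\frac12K_{\ell,m}\,\nabla_\ell\cdot\nabla_mf\Bigr].
\end{equation}

\begin{lemma}\label{lem:deriv}
For $0<t<1$ and every polynomial $f$ in the overlaps of the first two replicas,
\begin{align}
\cL\ln Z&=\frac N2\Bigl(\bigl\la K_{1,1}L_{1,1}-K_{1,2}L_{1,2}\bigr\ra_t+qr-\rho\bar r\Bigr),\label{eq:LlnZ}\\
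\cL\la f\ra_t&=\bigl\la(3\cT_2-2\cT_3)(f-\la f\ra_t)\bigr\ra_t .\label{eq:Lf}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for a polynomial $f$ in the overlaps of the first $n$ replicas,
\begin{equation}\label{eq:unnorm}
\cL\bigl(Z^n\la f\ra_t\bigr)=Z^n\la\cT_nf\ra_t .
\end{equation}
Write $Z^n\la f\ra_t=\int\E_\xi\Psi\,d\sigma^1\cdots d\sigma^n$, where $\E_\xi$ is the standard gaussian average in $\xi^1,\dots,\xi^n$ and
\[
\Psi:=fe^V,\qquad V:=\sum_{\ell\le n}\Bigl(\sum_{k\le M}u(s_k^\ell)+b\cdot\sigma^\ell-\frac{a_t}2\|\sigma^\ell\|^2\Bigr).
\]
Under the sign $\int\E_\xi$, the four parts of $\cL$ act on $\Psi$ as follows:
\begin{align*}
\sum_{k,i}\partial_{J_{ki}}^2&\ \longrightarrow\ N\sum_{\ell,m}R_{\ell,m}\nabla_\ell\cdot\nabla_m, &
\sum_k\partial_{w_k}^2&\ \longrightarrow\ \sum_{\ell,m}\nabla_\ell\cdot\nabla_m,\\
\sum_i\partial_{b_i}^2&\ \longrightarrow\ N\sum_{\ell,m}R_{\ell,m}, &
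\partial_t&\ \longrightarrow\ \frac12\sum_\ell\bigl(N(r-\bar r)R_{\ell,\ell}-c\,\nabla_\ell\cdot\nabla_\ell\bigr).
\end{align*}
The first three are the chain rule, and the last also uses integration by parts in $\xi$. Adding them with their coefficients, we find that $\cL$ acts as
\[
\frac12\sum_{\ell,m\le n}\bigl(K_{\ell,m}\nabla_\ell\cdot\nabla_m-Nr_{\ell,m}R_{\ell,m}\bigr).
\]
Now \eqref{eq:unnorm} follows from the two identities
\begin{gather*}
\nabla_\ell\cdot\nabla_m\Psi=\bigl(NQ_{\ell,m}f+A^m\cdot\nabla_\ell f+A^\ell\cdot\nabla_mf+\nabla_\ell\cdot\nabla_mf\bigr)e^V,\\
K_{\ell,m}Q_{\ell,m}-r_{\ell,m}R_{\ell,m}=K_{\ell,m}L_{\ell,m}-q_{\ell,m}r_{\ell,m}.
\end{gather*}

It remains to normalize. Fix a point $(t_0,\omega_0)$ and put $\zeta:=Z/Z(t_0,\omega_0)$. Subtracting a constant from $f$ changes neither side of \eqref{eq:Lf}, so we may assume that $\la f\ra_t$ vanishes at this point. We have
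\[
\ln\zeta=2\zeta-\frac{\zeta^2}2-\frac32+O(|\zeta-1|^3),\qquad
\la f\ra_t=(3\zeta^2-2\zeta^3)\la f\ra_t+(2\zeta+1)(\zeta-1)^2\la f\ra_t .
\]
In each formula the last term vanishes to third order at $(t_0,\omega_0)$, so $\cL$ annihilates it there. Applying \eqref{eq:unnorm} to the other terms gives \eqref{eq:Lf}, as well as $\cL\ln Z=2\la\cT_11\ra_t-\frac12\la\cT_21\ra_t$. The latter is \eqref{eq:LlnZ}, by the symmetry between replicas.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $\psi(t):=\E\la D_2\ra_t$. By Gronwall's lemma, it is enough to show that
\begin{equation}\label{eq:gronwall}
\psi(0)\le\frac CN\qquad\text{and}\qquad\psi'(t)\le C\psi(t)+\frac CN\quad\text{for }0<t<1 .
\end{equation}

\emph{The initial condition.} At $t=0$ we have $J=0$ and $a_0=1/c$, so the Gibbs measure is a product. Under $\E\la\,\cdot\,\ra_0$ we can write $\sigma^\ell=c(v+\sqrt r\,g)+\sqrt c\,\eta^\ell$ with independent standard gaussian vectors $g,\eta^1,\eta^2$. By \eqref{eq:fp1}, the mean of $R_{\ell,m}$ is $c^2(h^2+r)+c\mathbf 1_{\ell=m}=q_{\ell,m}$. By independence of the coordinates, its variance is at most $CN^{-2}\sum_i(1+v_i^2)\le C/N$.

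The pairs $(s_k^1,s_k^2)_{k\le M}$ are i.i.d., and their law does not depend on $N$. It is obtained by drawing $\tilde z$, and then two independent copies of $\theta$ from its conditional law reweighted by $e^{u(\theta)}$. This law has all moments, by \eqref{eq:mom} in dimension one. Hence $Q_{\ell,m}$ has variance at most $C/N$. By \eqref{eq:fp2}, its mean is $\frac M{\alpha N}r_{\ell,m}=r_{\ell,m}+O(1/N)$. This proves that $\psi(0)\le C/N$.

\medskip
\emph{The differential inequality.} Let $\nabla$ denote the gradient in $(\tau^1,\tau^2,\tau^3)$, with $s^\ell$ given by \eqref{eq:Ht}. Let $X$ be any of the deviations $K_{j,j'}$, $L_{j,j'}$ with $j,j'\le3$. Then $|X|\le\sqrt{D_3}$ and, for $\ell,m\le3$,
\begin{equation}\label{eq:X}
|X|\le CW^2,\qquad\|\nabla_\ell X\|\le\frac{CW}{\sqrt N},\qquad|\nabla_\ell\cdot\nabla_mX|\le CW,\qquad\|\nabla X\|\le\frac{CW^2}{\sqrt N}.
\end{equation}
The first bound is immediate from \eqref{eq:size}. For the next two, note that $NQ_{j,j'}$ is a sum over $k$ of the terms $u'(s_k^j)u'(s_k^{j'})+\mathbf 1_{j=j'}u''(s_k^j)$. By Assumption~\ref{ass}, the first and second derivatives of the $k$th term are at most $C(1+|A_k^j|+|A_k^{j'}|)$ in absolute value, and we conclude with \eqref{eq:size} and the Cauchy--Schwarz inequality. In the last bound, the chain rule costs a factor $\|J\|_{op}+\sqrt c\le CW$. As for $R_{j,j'}$, it does not involve $s$, and its gradient has norm at most $(\|\sigma^j\|+\|\sigma^{j'}\|)/N$.

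We apply \eqref{eq:Lf} with $f=D_2$ and go through the terms of \eqref{eq:T}. The constants $q_{\ell,m}r_{\ell,m}$ contribute nothing, because they multiply a centered function. By \eqref{eq:X},
\[
\|\nabla D_2\|^2+\|\nabla(K_{\ell,m}L_{\ell,m})\|^2\le\frac CN\,W^4D_3 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:BL} now give the key estimate
\[
N\bigl|\bigl\la(D_2-\la D_2\ra_t)K_{\ell,m}L_{\ell,m}\bigr\ra_t\bigr|
\le\frac N\lambda\bigl\la\|\nabla D_2\|^2\bigr\ra_t^{1/2}\bigl\la\|\nabla(K_{\ell,m}L_{\ell,m})\|^2\bigr\ra_t^{1/2}
\le C\la W^4D_3\ra_t .
\]
The other two terms are bounded pointwise, by \eqref{eq:size} and \eqref{eq:X}:
\begin{align*}
|K_{\ell,m}\,A^m\cdot\nabla_\ell D_2|&\le CW^2D_3,\\
|K_{\ell,m}\,\nabla_\ell\cdot\nabla_mD_2|&\le C|K_{\ell,m}|\Bigl(W\sqrt{D_3}+\frac{W^2}N\Bigr)\le CWD_3+\frac{CW^4}N .
\end{align*}
Together with \eqref{eq:heat} and Lemma~\ref{lem:W}, these bounds show that
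\[
\psi'(t)\le C\,\E\la W^4D_3\ra_t+\frac CN .
\]
To remove the weight $W^4$, take $p=N+8$ in Lemma~\ref{lem:W}. This gives $\E\la W^{N+8}\ra_t\le C_0^{N+8}$ with $C_0$ independent of $N$ and $t$. We split according to whether $W\le2C_0$, and use $D_3\le CW^4$ when $W>2C_0$:
\[
\E\la W^4D_3\ra_t\le(2C_0)^4\,\E\la D_3\ra_t+C(2C_0)^{-N}\E\la W^{N+8}\ra_t\le C\,\E\la D_3\ra_t+C2^{-N}.
\]
Finally, $\la D_3\ra_t\le3\la D_2\ra_t$ by the symmetry between replicas. This proves \eqref{eq:gronwall}. \qed

\section{Fixed point equations}\label{sec:fp}

\subsection{Existence of a solution}
This step is needed only to make the theorems unconditional, since existence is assumed in \cite{BCPS}.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:fp1}--\eqref{eq:fp2} has a solution.
\end{lemma}

\begin{proof}
For $c>0$ and $w\in\R$, let $U_c(w):=\ln\E_\xi e^{u(w+\sqrt c\,\xi)}$. Let $\mu$ be the probability measure with density proportional to $\exp(u(s)-(s-w)^2/(2c))$. Differentiating $U_c$ before and after the substitution $s=w+\sqrt c\,\xi$ gives
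\[
U_c'(w)=\int u'\,d\mu,\qquad
U_c''(w)=\int u''\,d\mu+\mathrm{Var}_\mu(u')=-\frac1c+\frac{\mathrm{Var}_\mu(s)}{c^2}.
\]
Since $\mathrm{Var}_\mu(s)\le c$ by \eqref{eq:BL}, we get $0\le-U_c''\le\min(d,1/c)$. With $\rho=q+c$ and $w=\tilde z\sqrt{\Delta_*+q}$, the equations \eqref{eq:fp2} read
\[
r=\alpha\E U_c'(w)^2,\qquad r-\bar r=\delta:=-\alpha\E U_c''(w)\in[0,\alpha d].
\]
We use them to define $r$, $\bar r$ and $\delta$ as continuous functions of $(c,q)$. Let $c_0:=1/(2\kappa+\alpha d)$ and $q_1>0$. By Brouwer's theorem, the continuous map
\[
(c,q)\mapsto\Bigl(\frac1{2\kappa+\delta},\ \min\bigl(q_1,\,c^2(r+h^2)\bigr)\Bigr)
\]
of the rectangle $[c_0,1/(2\kappa)]\times[0,q_1]$ into itself has a fixed point $(c,q)$. This point gives a solution as soon as $q<q_1$.

The function $\chi:=U_c'(0)-U_c'$ vanishes at $0$ and satisfies $0\le\chi'\le1/c$, so $c\chi(w)^2\le w\chi(w)$. At the fixed point, $c\delta=1-2\kappa c$. Gaussian integration by parts therefore yields
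\[
\alpha c^2\,\E\chi(w)^2\le\alpha c\,\E\,w\chi(w)=c\delta(\Delta_*+q)\le(1-2\kappa c_0)(\Delta_*+q).
\]
Consequently,
\[
\sqrt q\le c|h|+c\sqrt r\le c|h|+c\sqrt\alpha\,|U_c'(0)|+\sqrt{1-2\kappa c_0}\,\sqrt{\Delta_*+q}.
\]
Here $U_c'(0)$ is bounded for $c\in[c_0,1/(2\kappa)]$, and $1-2\kappa c_0<1$. So $q$ is bounded by a constant that does not depend on $q_1$, and it suffices to take $q_1$ larger than this constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unique} and Theorem \ref{thm:overlaps}}
Proposition~\ref{prop:main} at $t=1$ gives the bound of Theorem~\ref{thm:overlaps} for any solution. In particular, for $v=-h(1,\dots,1)$, every solution $(q,\rho,r,\bar r)$ is the limit of the sequence $\E\la(R_{1,2},R_{1,1},Q_{1,2},Q_{1,1})\ra$. This sequence is defined by the ST model alone, so there is at most one solution. By Lemma~\ref{lem:exist}, there is exactly one. \qed

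\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

Let $\phi(t):=N^{-1}\E\ln Z(t,\omega_t)$, so that $\phi(1)=\E F_N$. At $t=0$ the integral factorizes, and
\[
\phi(0)=\frac MN\,\E\ln\E_\xi e^{u(\theta)}+\frac12\bigl(\ln(2\pi c)+c(h^2+r)\bigr).
\]
By \eqref{eq:heat}, \eqref{eq:LlnZ} and Proposition~\ref{prop:main},
\[
\Bigl|\phi'(t)-\frac12(qr-\rho\bar r)\Bigr|\le\E\la D_2\ra_t\le\frac CN .
\]
We integrate over $t$ and note that $cr+qr-\rho\bar r=\rho(r-\bar r)=\rho/c-2\kappa\rho$. This gives $|\E F_N-F(q,\rho)|\le C/N$.

For the fluctuations, apply \eqref{eq:BL} to the gaussian law of the disorder. The derivatives of $NF_N$ in $G_{ki}$ and $z_k$ are $\la A_k^1\sigma_i^1\ra/\sqrt N$ and $\la A_k^1\ra$. Hence, by Jensen's inequality, \eqref{eq:size} and Lemma~\ref{lem:W},
\[
\mathrm{Var}(F_N)\le\frac1{N^2}\,\E\bigl\la\|A^1\|^2(R_{1,1}+\Delta_*)\bigr\ra\le\frac CN\,\E\la W^4\ra_1\le\frac CN .
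\]
The theorem follows. \qed

\begin{remark}
Apart from the bound $M\le CN$, the value of $M$ entered only at $t=0$. If we assume merely that $M/N\to\alpha$, the same proofs give Theorems~\ref{thm:free} and \ref{thm:overlaps} with $1/N+(M/N-\alpha)^2$ in place of $1/N$.
\end{remark}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Write $F_N(v)$ and $m(v):=\la\sigma\ra$ for the free energy and the mean of the ST model with field $v$. The function $v\mapsto NF_N(v)$ has gradient $m(v)$. Its Hessian is the covariance matrix of $\sigma$, which lies between $0$ and $(2\kappa)^{-1}\mathrm{Id}$ by \eqref{eq:BL}.

Take $v=-2\kappa x^*$, and let $v'$ be the vector of norm $h\sqrt N$ in the direction of $v$ (in a fixed direction if $v=0$). Then $\|v-v'\|=2\kappa\sqrt N\eps_N$, and the bound on the Hessian gives
\begin{equation}\label{eq:stab}
\frac{\|m(v)-m(v')\|}{\sqrt N}\le\eps_N,\qquad
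|F_N(v)-F_N(v')|\le2\kappa\eps_N\frac{\|m(v')\|}{\sqrt N}+\kappa\eps_N^2 .
\end{equation}
Conditionally on $x^*$, Theorems~\ref{thm:free} and \ref{thm:overlaps} apply to the field $v'$, with a constant that does not depend on $x^*$. For this field $\|m(v')\|^2/N=\la R_{1,2}\ra$, so
\begin{equation}\label{eq:vprime}
\frac1N\E\|m(v')\|^2=q+O(N^{-1/2}),\qquad\E|F_N(v')-F(q,\rho)|=O(N^{-1/2}).
\end{equation}
By \eqref{eq:link} we have $\hat x-x^*=m(v)$. The claim on the mean-square error thus follows from the first halves of \eqref{eq:stab} and \eqref{eq:vprime} and the triangle inequality in $L^2$. By \eqref{eq:link} again,
\[
\bigl|\tilde F_N-(-\kappa\gamma+F_N(v))\bigr|\le\kappa\eps_N(\eps_N+2\sqrt\gamma).
\]
The claim on the free energy follows from this bound, the second halves of \eqref{eq:stab} and \eqref{eq:vprime}, and the Cauchy--Schwarz inequality. \qed

\end{document}
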